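\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand\R{{\mathbb R}}
\newcommand\T{{\mathbb T}}
\newcommand\Sp{{\mathbb S}}
\newcommand{\dd}{{\,\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\init}[1]{#1_{\mathrm{in}}}
\newcommand{\Nt}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}

\begin{document}

\title[Stability and exponential $H$-theorem]{A Short Proof of Nonlinear Stability and of the Exponential $H$-Theorem for Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
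We give a short constructive proof of the main theorem of Gualdani, Mischler and Mouhot on the hard sphere Boltzmann equation in the torus. The equation is globally well-posed in $L^1_vL^\infty_x(1+|v|^k)$, $k>2$, near the Maxwellian and near every spatially homogeneous profile. These solutions, and all solutions bounded in a suitable weighted Sobolev space, relax at the sharp exponential rate.

Two results are quoted, both already used in the original proof: the decay of the linearized flow with Gaussian weight, and the relaxation of spatially homogeneous solutions. We need no high-order factorization, averaging lemma, regularity of the gain term or Maxwellian lower bound, and we do not use the theorem of Desvillettes and Villani. The sharp rate is obtained for every $k>2$, and not only for large $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}

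We study the Boltzmann equation for hard spheres
\begin{equation}\label{eq:BE}
\partial_t f+v\cdot\nabla_x f=Q(f,f):=\int_{\R^3}\int_{\Sp^2}(f'f'_*-ff_*)\,|v-v_*|\dd\sigma\dd v_*,
\qquad x\in\T^3,\ v\in\R^3.
\end{equation}
Here $f_*,f',f'_*$ are the values of $f$ at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
The torus has an arbitrary side $L$, and $\mathrm dx$ and $\mathrm d\sigma$ are probability measures. A distribution $f$ is \emph{normalized} if $f\ge0$ and $\iint f\,(1,v,|v|^2)\dd x\dd v=(1,0,3)$. A change of frame and of units always leads to these conventions, and the equilibrium is then $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

The main theorem of Gualdani, Mischler and Mouhot \cite[Theorem~1.1]{GMM} gives global solutions for data close, in $L^1_vL^\infty_x(1+|v|^k)$ with $k>2$, to $\mu$ or to a homogeneous profile. They converge to $\mu$ at the rate of the linearized flow in that space, which for large $k$ is the optimal rate in $E:=L^2(\mu^{-1}\dd x\dd v)$. The theorem also gives this optimal rate, in $L^1$ and in relative entropy, for every solution that stays bounded in a weighted Sobolev space of high order. Our aim is to prove all of this by simpler means.

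\subsection{Motivation and earlier work}

The linearized collision operator is symmetric in $E$, but the solutions in question have only polynomial tails. This obstacle was overcome non-constructively by Arkeryd \cite{Ark} and by Arkeryd, Esposito and Pulvirenti \cite{AEP}, and constructively by Mouhot \cite{Mou06} in the homogeneous case.

The proof in \cite{GMM} has three stages. The linear stage carries the solution into a Gaussian Sobolev space by a factorization of high order, which requires the regularity of the gain term, dissipativity estimates on derivatives and an iterated averaging lemma. The perturbative stage uses a dissipative norm built from the semigroup, an iterative scheme and a bootstrap on the rate. The $H$-theorem then rests on Maxwellian lower bounds \cite{Mou05} and on the theorem of Desvillettes and Villani \cite{DV}.

More direct arguments near equilibrium were found later by Briant \cite{Bri}, Briant and Guo \cite{BG}, and Duan, Li and Liu \cite{DLL}, in other spatial domains. They combine a splitting of the unknown in the manner of Caflisch \cite{Caf} with the $L^2$--$L^\infty$ method of Guo \cite{Guo}, and they are the closest predecessors of our linear argument. Their theorems are set in the smaller weighted $L^\infty_{x,v}$ spaces. Conditional exponential $H$-theorems have recently been proved by He, Jiang, Kim, Lee and Park \cite{HJKLP}, using compactness, and by Lee \cite{Lee}, constructively. These two works assume less regularity than we do, but go through Gaussian lower bounds, entropy production inequalities and a large-amplitude stability theory.

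\subsection{Main results}

The argument is organized as follows.

\smallskip\noindent\emph{Section 2.} We prove one estimate on the collision operator and one on damped transport. The first is Povzner's inequality with Bobylev's constant $4/(k+2)$ \cite{Bob}. The idea of applying it to the linearized operator for all $k>2$ comes from \cite{GMM}.

\smallskip\noindent\emph{Section 3.} We prove the linear decay. One Duhamel formula, which is the first-order case of the factorization in \cite{Mou06,GMM}, gives decay in $L^1_{x,v}$. We recover the supremum in $x$ by applying the change of variables of Vidav and Guo \cite{Vid,Guo} to the scalar quantity $\int|h|\dd v$. No derivative is estimated.

\smallskip\noindent\emph{Section 4.} A single contraction constructs non-negative solutions near any homogeneous solution on a bounded time interval. Iterating it near $\mu$ gives the sharp rate at once, and weakly inhomogeneous data follow by the scheme of \cite{AEP}. We then deduce the $H$-theorem \emph{from the weakly inhomogeneous case}, by showing that a uniformly smooth solution is at some time almost independent of $x$. To our knowledge this reduction is new, and so is the sharp rate for all $k>2$.

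\smallskip
Besides textbook properties of $Q$ and of its linearization \cite{CIP}, we quote only the statements \textbf{(H1)} and \textbf{(H2)} of Subsections~\ref{ss:H1} and~\ref{ss:H2}. Both are also inputs of \cite{GMM}, and no result of \cite{GMM} is used.

\smallskip
Let $\jap v=(1+|v|^2)^{1/2}$, and let $X_\ell=L^1_vL^\infty_x(\jap v^\ell)$ have the norm
\[
\|h\|_\ell:=\int_{\R^3}h^\sharp(v)\jap v^\ell\dd v,\qquad h^\sharp(v):=\esssup_{x}|h(x,v)| .
\]
Lebesgue norms in $(x,v)$ are always written $\|\cdot\|_{L^p}$. A \emph{solution} is a function $f\ge0$, locally bounded in time in $X_1$, which satisfies \eqref{eq:BE} along characteristics and for which $\iint f_t\jap v^2$ is finite and constant. This class contains the conservative solutions of \cite{GMM}.

Let $S(t)$ be the flow of \eqref{eq:BE} linearized at $\mu$. Let $\Pi h=\sum_i(\iint h\varphi_i)\varphi_i\mu$, where $\varphi_i$ runs over $1,v_1,v_2,v_3,(|v|^2-3)/\sqrt6$. We call $\lambda>0$ \emph{admissible} if, for some $C_E$,
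\begin{equation}\label{eq:adm}
\forall\,t\ge0,\qquad\|S(t)(1-\Pi)\|_{E\to E}\le C_E\,e^{-\lambda t}.
\end{equation}
The sharp rate, or spectral gap, of \cite{GMM} is the optimal rate in this estimate.

\begin{theo}\label{theo:main}
Let $k>2$ and let $\lambda$ be any admissible rate. All initial data below are normalized.

\smallskip\noindent\textbf{(I) Close to equilibrium.} There are $\eps_0,C>0$ such that each $\init f$ with $\|\init f-\mu\|_k\le\eps_0$ gives rise to a unique global solution, and
\begin{equation}\label{eq:I}
\|f_t-\mu\|_k\le Ce^{-\lambda t}\|\init f-\mu\|_k .
\end{equation}
This is sharp: the positive rates for which such an estimate holds, those at which the linearized flow decays in $X_k$, and the admissible rates are the same.

\smallskip\noindent\textbf{(II) Close to a homogeneous profile.} For every $M$ there are $\eps,C>0$ with the following property. If $\init g=\init g(v)$, $\|\init g\|_k\le M$ and $\|\init f-\init g\|_k\le\eps$, then $\init f$ gives rise to a unique global solution, and $\|f_t-\mu\|_k\le Ce^{-\lambda t}$.

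\smallskip\noindent In both \textbf{(I)} and \textbf{(II)}, two solutions starting in the same ball satisfy
\begin{equation}\label{eq:Lip}
\|f_t-\tilde f_t\|_k\le Ce^{-\lambda t}\|\init f-\init{\tilde f}\|_k .
\end{equation}

\smallskip\noindent\textbf{(III) Exponential $H$-theorem.} For every $M$ there is $C$ such that any global solution with $\sup_{t\ge0}\|\jap v^6f_t\|_{H^4(\T^3\times\R^3)}\le M$ satisfies
\[
\|f_t-\mu\|_{L^1}\le\|f_t-\mu\|_3\le Ce^{-\lambda t},\qquad \iint f_t\log\frac{f_t}\mu\dd x\dd v\le Ce^{-\lambda t}.
\]

All constants can be computed from $k$, $L$, $\lambda$, $C_E$ and $M$.
\end{theo}

\begin{rems}
\begin{enumerate}
\item An explicit admissible pair $(\lambda,C_E)$ is provided by Lemma~\ref{lem:Lax}. The threshold on $k$ for the sharp rate is simply $k>2$.
\item By interpolation, the hypothesis of \textbf{(III)} follows from uniform bounds in $H^8_{x,v}$ and $L^1_{x,v}(\jap v^{24})$. No lower bound on the initial datum or on its density is assumed.
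\item The solutions in \textbf{(I)} and \textbf{(II)} satisfy $\int_0^T\|Q(f_t,f_t)\|_k\dd t<\infty$. Hence $t\mapsto f_t(x+tv,v)$ is continuous in $X_k$, and $t\mapsto f_t$ is continuous in $L^1_{x,v}(\jap v^k)$.
\end{enumerate}
\end{rems}

\section{Moment and transport estimates}

\subsection{Notation and definitions}

We fix $k>2$, $m(v):=\jap v^k$ and a number $\theta$ with $4/(k+2)<\theta<1$. We set
\[
Q^+(g,h):=\iint g'_*h'\,|v-v_*|\dd\sigma\dd v_*,\qquad \nu_g:=\int g_*\,|v-v_*|\dd v_*,
\]
and $Q(g,h):=Q^+(g,h)-\frac12(g\nu_h+h\nu_g)$. Both $Q^+$ and $Q$ are symmetric. Since $|v-v_*|\le\jap v\jap{v_*}$, we have $|\nu_g|\le\jap v\|g\|_1$. With Jensen's inequality this gives
\begin{equation}\label{eq:nu}
|v|\le\nu_g(v)\le2\jap v\qquad\text{for normalized }g=g(v).
\end{equation}
The function $\nu:=\nu_\mu$ is convex and even, so its minimum is $\nu_0:=\int|v|\mu\dd v$.

We write $D:=\partial_t+v\cdot\nabla_x$. Functions are jointly measurable in $(t,x,v)$, and $Dh=q$ means that
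\[
h_t(x,v)=h_0(x-tv,v)+\int_0^tq_s(x-(t-s)v,v)\dd s
\]
for every $t$ and almost every $(x,v)$. We work in the Banach space $Y_T$ with norm
\[
\|h\|_{Y_T}:=\sup_{0\le t\le T}\|h_t\|_k+\int_0^T\|h_t\|_{k+1}\dd t .
\]

\subsection{The Povzner inequality}

\begin{lem}\label{lem:Pov}
There are constants $C,C_0\ge1$ such that
\begin{equation}\label{eq:Pov0}
2\int_{\Sp^2}m(v')\dd\sigma\le\theta\,m(v)+C\,m(v_*),
\end{equation}
and such that $\Gamma(g,h):=2Q^+(|g|,|h|)+|g|\,\nu_{|h|}$ satisfies
\begin{equation}\label{eq:Pov}
\|\Gamma(g,h)\|_k\le\theta\,\|\nu_{g^\sharp}h\|_k+C_0\|g\|_{k+1}\|h\|_1 .
\end{equation}
In particular,
\begin{equation}\label{eq:bil}
\int_0^T\big(\|\Gamma(g_t,h_t)\|_k+\|Q(g_t,h_t)\|_k\big)\dd t\le C\|g\|_{Y_T}\|h\|_{Y_T}.
\end{equation}
\end{lem}

\begin{proof}
Let $\Sigma=\jap v^2+\jap{v_*}^2$. The quantity $\jap{v'}^2$ is a non-negative affine function of $\sigma$ with mean $\Sigma/2$. It is therefore uniformly distributed on a subinterval of $[0,\Sigma]$ centered at $\Sigma/2$. By convexity,
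\[
2\int_{\Sp^2}m(v')\dd\sigma\le\frac2\Sigma\int_0^\Sigma y^{k/2}\dd y=\frac4{k+2}\,\Sigma^{k/2},
\]
and \eqref{eq:Pov0} follows because $\theta>4/(k+2)$.

Since $\Gamma(g,h)\le\Gamma(g^\sharp,h^\sharp)$, it suffices to prove \eqref{eq:Pov} for non-negative functions of $v$. The weak form of $Q^+$ and \eqref{eq:Pov0} give
\[
\int\Gamma(g,h)\,m\dd v\le\theta\int h\,\nu_g\,m\dd v+(C+1)\int g\,\nu_h\,m\dd v,
\]
and $\nu_h\le\jap v\|h\|_1$. Finally \eqref{eq:bil} follows from $\|\nu_{g^\sharp}h\|_k\le\|g\|_1\|h\|_{k+1}$ and $|Q(g,h)|\le\Gamma(g,h)+\Gamma(h,g)$.
\end{proof}

\subsection{Damped transport}

\begin{lem}\label{lem:tr}
Let $a=a_t(v)$ and $b\in L^1(0,T)$ satisfy $0\le a\le2\jap v$ and $a+b\ge c\jap v$ with $c>0$. Put $w_t=\exp(-\int_0^tb)$. Then
\[
[h]:=\sup_{0\le t\le T}\Big(w_t\|h_t\|_k+\int_0^tw_s\|(a_s+b_s)h_s\|_k\dd s\Big)
\]
is a norm equivalent to that of $Y_T$, with constants depending only on $c$ and $\int_0^T|b|$. The solution of $Dh+ah=q$ satisfies
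\begin{equation}\label{eq:tr}
[h]\le\|h_0\|_k+\int_0^Tw_s\|q_s\|_k\dd s .
\end{equation}
\end{lem}

\begin{proof}
The equivalence follows from $c\jap v\le a+b\le2\jap v+|b|$. The function $wh$ solves $D(wh)+(a+b)wh=wq$. By Duhamel's formula along characteristics, $wh^\sharp\le H$, where
\[
\partial_tH+(a+b)H=wq^\sharp,\qquad H_0=h_0^\sharp .
\]
Integrate this equation against $m$ over $[0,t]\times\R^3$.
\end{proof}

\begin{cor}\label{cor:lin}
Let $b>-\nu_0$ be a constant, and let $R$ be an integral operator in $v$ such that $\|Rh\|_k\le\vartheta\|(\nu+b)h\|_k$ for some $\vartheta<1$. If $h_0\in X_k$ and $\int_0^T\|q_s\|_k\dd s<\infty$, the equation $Dh+\nu h=Rh+q$ has a unique solution in $Y_T$, and
\begin{equation}\label{eq:lin}
\|h_t\|_k\le e^{bt}\|h_0\|_k+\int_0^te^{b(t-s)}\|q_s\|_k\dd s .
\end{equation}
\end{cor}

\begin{proof}
Take $a=\nu$ in Lemma~\ref{lem:tr}. The map sending $h$ to the solution of $D\Phi+\nu\Phi=Rh+q$, $\Phi_0=h_0$, is a contraction of ratio $\vartheta$ for $[\,\cdot\,]$. For its fixed point, write \eqref{eq:tr} with $T=t$ and absorb the contribution of $Rh$ into the integral on the left.
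\end{proof}

\section{The linearized Boltzmann equation}

The linearized equation is
\begin{equation}\label{eq:LBE}
Dh+\nu h=Kh,\qquad Kh:=2Q^+(\mu,h)-\mu\,\nu_h .
\end{equation}
The operator $K$ is bounded and self-adjoint on $E$ \cite[Chapter~7]{CIP}, which defines $S(t)$ on $E$. Since $|Kh|\le\Gamma(\mu,h)$, estimate \eqref{eq:Pov} shows that Corollary~\ref{cor:lin} applies with $R=K$ and $b$ large. This defines $S(t)$ on $X_k$. In both spaces $\Pi S(t)=S(t)\Pi=\Pi$, by the conservation laws.

The two constructions agree, with or without a source term. Indeed, the proof of Corollary~\ref{cor:lin} for $R=K$ is unchanged when $h^\sharp$ is replaced by $\int|h|\dd x$. It then gives uniqueness in $L^1_{t,x,v}(\jap v^{k+1})$ on $[0,T]$, a space which contains both kinds of solutions.

\subsection{Review of the decay with Gaussian weight}\label{ss:H1}

Our first input is the hypocoercivity theorem of Mouhot and Neumann \cite[Theorem~1.1]{MN}, in the case of hard spheres.

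\smallskip\noindent\textbf{(H1)} \emph{Let $\mathcal H$ have the norm $\|\mu^{-1/2}h\|_{H^1(\T^3\times\R^3)}$. There are explicit $C,\lambda_0>0$ such that $\|S(t)(1-\Pi)\|_{\mathcal H\to\mathcal H}\le Ce^{-\lambda_0t}$ for all $t\ge0$.}

\smallskip
It is used only to know that an explicit admissible rate exists. This follows from the next lemma, an instance of the Krein--Lax argument on symmetrizable operators \cite{Lax}.

\begin{lem}\label{lem:Lax}
For $Z=\mathcal H$ and for $Z=X_k$, we have $\|S(t)(1-\Pi)\|_{E\to E}\le\|S(t)(1-\Pi)\|_{Z\to Z}$.
\end{lem}

\begin{proof}
The map $Jh(x,v)=h(x,-v)$ is an isometry of $E$ and of $Z$. It commutes with $K$, $\nu$ and $\Pi$, and it reverses the transport. Hence $S(t)^*=JS(t)J$, and $W:=JS(t)(1-\Pi)$ is self-adjoint on $E$. For $\phi\in C_c^\infty$ with $\|\phi\|_E=1$, Jensen's inequality for the spectral measure gives
\[
\|W\phi\|_E^{2n}\le(W^{2n}\phi,\phi)_E\le C_\phi\|W\|_{Z\to Z}^{2n}.
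\]
Take $2n$-th roots, let $n\to\infty$, and conclude by density.
\end{proof}

We also need admissible rates to lie below $\nu_0$. We check this with the classical trial function for the heat conductivity.

\begin{lem}\label{lem:gap}
Every admissible rate satisfies $\lambda\le\frac{8\sqrt2}{15}\,\nu_0<\alpha:=\frac45\,\nu_0$.
\end{lem}

\begin{proof}
Let $h=\phi\mu$ with $\phi=v_1(|v|^2-5)$, so that $\Pi h=0$ and $\|h\|_E^2=10$. On functions of $v$ alone, $S(t)=e^{t(K-\nu)}$ is self-adjoint. Jensen's inequality gives $(S(t)h,h)_E\ge10\,e^{-tI/10}$, where
\[
I:=((\nu-K)h,h)_E=\frac14\iiint\mu\mu_*|v-v_*|\,(\phi'+\phi'_*-\phi-\phi_*)^2\dd\sigma\dd v_*\dd v .
\]
Hence $\lambda\le I/10$. Write $v=V+z$, $v_*=V-z$ and $\hat z=z/|z|$. Under $\mu\mu_*$, the vectors $V$ and $z$ are independent centered Gaussians with covariance $\frac12\mathrm{Id}$, and
\[
\phi'+\phi'_*-\phi-\phi_*=4|z|^2(\sigma_1\sigma-\hat z_1\hat z)\cdot V .
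\]
The mean of $|\sigma_1\sigma-\hat z_1\hat z|^2$ is $4/9$ and that of $|z|^5$ is $3\sqrt2\,\nu_0$. Thus $I=\frac{16}9\cdot3\sqrt2\,\nu_0$.
\end{proof}

\subsection{The main decay result}

\begin{theo}\label{theo:lin}
Let $k>2$. A rate $\lambda>0$ is admissible if and only if there is $C$ such that
\[
\forall\,t\ge0,\qquad\|S(t)(1-\Pi)\|_{X_k\to X_k}\le Ce^{-\lambda t}.
\]
The constant $C$ can be computed from $k$, $L$ and $C_E$.
\end{theo}

\begin{rem}
A remark in \cite[Section~4.2]{GMM} suggests that the rate degenerates as $k\to2$. The theorem shows that it does not. Although $\theta\to1$, the fraction $\theta$ of the damping is lost only at large velocities, where $(1-\theta)\nu$ still exceeds any fixed rate.
\end{rem}

\subsection{The decomposition of the operator}

We write $\rho[h](x):=\int|h(x,v)|\dd v$ and $\vartheta:=(1+\theta)/2$.

\begin{lem}\label{lem:split}
For every $\eta\in(0,1]$ there are an explicit $M_\eta$ and a splitting $K=A_\eta+R_\eta$ into integral operators in $v$ such that
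\[
|A_\eta h|\le M_\eta\mathbf 1_{|v|\le M_\eta}\,\rho[h],\qquad
\|R_\eta h\|_k\le\vartheta\|(\nu-\alpha)h\|_k,\qquad
\|R_\eta h\|_0\le\eta\|h\|_k .
\]
\end{lem}

\begin{proof}
The uniform measure of mass $|u-u_*|$ on the sphere with diameter $[u,u_*]$ is $\pi^{-1}\delta_0((v-u)\cdot(v-u_*))\dd v$. Integrating it against $\mu(u_*)$ gives Hilbert's formula $Kh(v)=\int\kappa(v,u)h(u)\dd u$, with
\[
\kappa(v,u)=\frac2{\pi\sqrt{2\pi}\,|v-u|}\exp\Big(-\frac{(v\cdot(v-u))^2}{2|v-u|^2}\Big)-\mu(v)\,|v-u| .
\]
For $|u|\le r$ we have $v\cdot(v-u)/|v-u|\ge|v-u|-r$, and therefore
\begin{equation}\label{eq:ker}
|\kappa(v,u)|\,m(v)\le C_r\,|v-u|^{-1}e^{-|v-u|^2/4}.
\end{equation}
Let $A_\eta$ have the kernel $\kappa$ restricted to $\{|u|\le r,\ \delta\le|v-u|\le1/\delta\}$. This kernel is bounded and compactly supported, which gives the first estimate. The norms $\|\cdot\|_\ell$ are additive on disjoint sets of velocities, so we may check the other two estimates separately in the following cases.

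Suppose that $h$ is supported in $|u|>r$. Then $|R_\eta h|=|Kh|\le\Gamma(\mu,h)$. Since $\nu\ge r$ on the support, \eqref{eq:Pov} gives
\[
\|R_\eta h\|_k\le\theta\|\nu h\|_k+C\|h\|_k\le\vartheta\|(\nu-\alpha)h\|_k
\]
as soon as $(\vartheta-\theta)r\ge C+\alpha$. Moreover, for any $h$,
\begin{equation}\label{eq:K0}
\|Kh\|_0\le3\|\nu h\|_0\le6\|h\|_1,
\end{equation}
and in the present case this is at most $\eta\|h\|_k$ if $r\ge6/\eta$. We fix $r$ satisfying both conditions.

Suppose that $h$ is supported in $|u|\le r$. Then \eqref{eq:ker} gives $\|R_\eta h\|_k\le C_r\delta^2\|h\|_0$, and we choose $\delta$ with $C_r\delta^2\le\min\{\eta,\vartheta(\nu_0-\alpha)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:lin}}

Decay in $X_k$ implies admissibility by Lemma~\ref{lem:Lax}. Conversely, let $\lambda$ be admissible, and let $h_t=S(t)h_0$ with $\Pi h_0=0$ and $\|h_0\|_k=1$. Fix $T>0$ and define the finite numbers
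\[
U:=\sup_{t\le T}e^{\lambda t}\|h_t\|_k,\qquad P:=\sup_{t\le T}e^{\lambda t}\|\rho[h_t]\|_{L^\infty}.
\]
Since $\Pi$ is bounded on $X_k$, it suffices to bound $U$ independently of $T$.

\medskip\noindent\emph{Step 1. Decay in $L^1$.}
Let $h^1$ solve $Dh^1+\nu h^1=R_1h^1$ with datum $h_0$. Corollary~\ref{cor:lin} with $b=-\alpha$ gives $\|h^1_t\|_k\le e^{-\alpha t}$, and hence $\|A_1h^1_t\|_E\le Ce^{-\alpha t}$. The difference $h-h^1$ solves \eqref{eq:LBE} with the source $A_1h^1$ and zero datum. Since $\Pi h_t=0$, we obtain
\[
h_t=(1-\Pi)h^1_t+\int_0^tS(t-s)(1-\Pi)A_1h^1_s\dd s,
\]
where the integral is taken in $E\subset L^1$. By \eqref{eq:adm} and Lemma~\ref{lem:gap},
\begin{equation}\label{eq:weak}
\|h_t\|_{L^1}\le Ce^{-\alpha t}+C\int_0^te^{-\lambda(t-s)}e^{-\alpha s}\dd s\le Ce^{-\lambda t}.
\end{equation}

\medskip\noindent\emph{Step 2. The density controls the norm.}
Apply \eqref{eq:lin} to $h$ itself, with $R=R_1$, $q=A_1h$ and $b=-\alpha$. Since $\|A_1h_s\|_k\le C\|\rho[h_s]\|_{L^\infty}$, we get
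\begin{equation}\label{eq:UP}
U\le1+C_1P .
\end{equation}

\medskip\noindent\emph{Step 3. Control of the density.}
Integrating \eqref{eq:LBE} along characteristics and then in $v$ gives
\[
\rho[h_t](x)\le e^{-\nu_0t}+\int_0^te^{-\nu_0s}G(s)\dd s,\qquad G(s):=\int|Kh_{t-s}|(x-sv,v)\dd v .
\]
For $s\le\eta$, \eqref{eq:K0} gives $G(s)\le6\|h_{t-s}\|_k$. For $s>\eta$ we use $K=A_\eta+R_\eta$ and the change of variables $y=x-sv$. The range of $y$ is covered by at most $(1+2sM_\eta/L)^3$ periodic cells, so
\begin{align*}
G(s)&\le\eta\|h_{t-s}\|_k+M_\eta\int_{|v|\le M_\eta}\rho[h_{t-s}](x-sv)\dd v\\
&\le\eta\|h_{t-s}\|_k+M_\eta\,(2M_\eta+L/\eta)^3\,\|h_{t-s}\|_{L^1}.
\end{align*}
With \eqref{eq:weak} and $\nu_0-\lambda\ge\nu_0/5$, this yields
\[
P\le C_2\,\eta\,U+C_\eta,\qquad C_2:=6+5/\nu_0 .
\]
The constant $C_1$ in \eqref{eq:UP} does not depend on $\eta$. Choosing $\eta$ with $C_1C_2\eta\le1/2$, we conclude that $U\le2+2C_1C_\eta$.\qed

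\section{The nonlinear Boltzmann equation}

\subsection{Review of the spatially homogeneous theory}\label{ss:H2}

Our second input is the following.

\smallskip\noindent\textbf{(H2)} \emph{Every normalized $\init g=\init g(v)$ gives rise to a global, normalized, spatially homogeneous solution $g_t$. For $\ell>2$ and $t>0$, with explicit constants,
\[
\|g_t\|_\ell\le C_\ell\,(1+1/t)^{\ell-2},\qquad\text{and}\qquad\|g_t\|_\ell\le C_{\ell,M}\ \text{ if }\ \|\init g\|_\ell\le M.
\]
Moreover $\|g_t-\mu\|_0\le\omega(t)$, where $\omega$ is explicit, is independent of $\init g$, and tends to $0$ at infinity.}

\smallskip
For existence and moments see \cite{Elm,Wen,MW}. The convergence is the hard sphere case of \cite[Theorem~1.2]{Mou06}; see also \cite[Sections~1.3 and~1.6]{LM}. These references give an exponential $\omega$, but we use no information on its rate.

\begin{lem}\label{lem:g}
If $\|\init g\|_k\le M$, then $\|g\|_{Y_T}\le C_M(1+T)$.
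\end{lem}

\begin{proof}
The left side of \eqref{eq:Pov0} is symmetric in $v$ and $v_*$, so it is at most $\theta(m+m_*)+C\min\{m,m_*\}$. Also $|v-v_*|\min\{m,m_*\}\le|v|m_*+|v_*|m$. For $t>0$ all moments are finite, and the weak form of $Q$ gives
\[
\frac{\mathrm d}{\mathrm dt}\|g_t\|_k+(1-\theta)\|\nu_{g_t}g_t\|_k\le C\|g_t\|_1\|g_t\|_k\le C_M .
\]
Integrate in time and use $\nu_{g_t}\ge\jap v-1$.
\end{proof}

\subsection{A priori uniqueness}

Following Lu \cite{Lu}, we estimate only the positive part of a difference of solutions. Weak--strong uniqueness in a similar class also appears in \cite{HJKLP}.

\begin{lem}\label{lem:uniq}
Let $f$ and $\tilde f$ be solutions on $[0,T]$ with the same initial datum. If $\int_0^T\|f_t\|_3\dd t<\infty$, in particular if $f\in Y_T$, then $f=\tilde f$.
\end{lem}

\begin{proof}
Let $d=f-\tilde f$. We have $ff_*-\tilde f\tilde f_*\le d_+f_*+f(d_+)_*$ and $f\nu_f-\tilde f\nu_{\tilde f}=d\,\nu_f+\tilde f\nu_d$. Since $0\le\tilde f\le f$ where $d>0$, it follows that along characteristics
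\[
Dd_+\le2Q^+(f,d_+)-d_+\nu_f+f\nu_{|d|}\le2Q(f,d_+)+2f\nu_{|d|}.
\]
As $d_+\le f$, each term of $Q(f,d_+)\jap v^2$ is integrable in $(t,x,v)$, and $\int Q(f,d_+)\jap v^2\dd v=0$. Also $\iint d_t\jap v^2=0$ by the definition of solutions. Hence
\[
\iint|d_t|\jap v^2=2\iint(d_t)_+\jap v^2\le4\int_0^t\|f_s\|_3\Big(\iint|d_s|\jap v^2\Big)\dd s,
\]
and Gronwall's lemma gives $d=0$.
\end{proof}

This proves the uniqueness statements in Theorem~\ref{theo:main}, since the solutions constructed below belong to $Y_T$ for every $T$.

\subsection{Stability on bounded time intervals}

\begin{prop}\label{prop:loc}
Let $g$ be a normalized homogeneous solution with $\|g\|_{Y_T}\le\Lambda$. There are explicit $\eps_\Lambda,C_\Lambda>0$ such that every normalized $\init f$ with $\|\init f-g_0\|_k\le\eps_\Lambda$ gives rise to a normalized solution $f\in Y_T$. Any two such solutions, $g$ included, satisfy
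\begin{equation}\label{eq:loc}
\|f-\tilde f\|_{Y_T}\le C_\Lambda\|\init f-\init{\tilde f}\|_k .
\end{equation}
\end{prop}

\begin{proof}
We first solve $Df+\nu_ff=(Q^+(f,f))_+$. For $h=f-g$ this reads
\[
Dh+\nu_gh=\mathcal N(h):=\big(Q^+(g+h,g+h)\big)_+-Q^+(g,g)-(g+h)\,\nu_h .
\]
We have $\mathcal N(0)=0$. With $d=h-\tilde h$ and $p=|h|+|\tilde h|$, we also have
\[
|\mathcal N(h)-\mathcal N(\tilde h)|\le\Gamma(g,d)+\Gamma(p,d)+\Gamma(d,p).
\]
We use Lemma~\ref{lem:tr} with $a=\nu_g$ and $b_t=\theta^{-1}C_0\|g_t\|_{k+1}\ge1$. Then $a+b\ge\jap v$ by \eqref{eq:nu}, and $\int_0^Tb\le C\Lambda$. For this choice, \eqref{eq:Pov} gives $\|\Gamma(g,d)\|_k\le\theta\|(a+b)d\|_k$.

Let $\Phi(h)$ solve $D\Phi+\nu_g\Phi=\mathcal N(h)$ with datum $\init f-g_0$. By \eqref{eq:tr} and \eqref{eq:bil},
\[
[\Phi(0)]\le\|\init f-g_0\|_k,\qquad[\Phi(h)-\Phi(\tilde h)]\le\big(\theta+C'_\Lambda([h]+[\tilde h])\big)\,[h-\tilde h].
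\]
Thus $\Phi$ has Lipschitz constant $\vartheta<1$ on the ball $[h]\le r:=(\vartheta-\theta)/(2C'_\Lambda)$. It preserves this ball if $\eps_\Lambda:=(1-\vartheta)r$, and so it has a fixed point. By \eqref{eq:tr} again, the fixed points for two data satisfy $(1-\vartheta)[h-\tilde h]\le\|\init f-\init{\tilde f}\|_k$, which gives \eqref{eq:loc}.

Along almost every characteristic, $\nu_f$ is bounded and $Df+\nu_ff\ge0$. Hence $f\ge0$, the positive part can be dropped, and $f$ solves \eqref{eq:BE}. By \eqref{eq:bil} we may integrate the equation against $1$, $v$ and $|v|^2$, so $f_t$ stays normalized.
\end{proof}

Consider in particular $g=\mu$, two such solutions $\mu+h$ and $\mu+\tilde h$, and $d=h-\tilde h$. The function $d_t-S(t)d_0$ solves \eqref{eq:LBE} with the source $Q(h+\tilde h,d)$ and zero datum. From \eqref{eq:lin}, \eqref{eq:bil} and \eqref{eq:loc} we get
\begin{equation}\label{eq:quad}
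\|d_T-S(T)d_0\|_k\le C_T\big(\|h_0\|_k+\|\tilde h_0\|_k\big)\|d_0\|_k .
\end{equation}

\subsection{Proof of Theorem~\ref{theo:main}, part (I)}

Estimate \eqref{eq:quad} loses no moment, so the usual proof of linearized stability for maps applies.

\medskip\noindent\emph{Step 1. Existence and decay.}
By Theorem~\ref{theo:lin}, $\Nt h:=\sup_{t\ge0}e^{\lambda t}\|S(t)h\|_k$ satisfies $\|h\|_k\le\Nt h\le C\|h\|_k$ on $X_k\cap\ker\Pi$, and $\Nt{S(1)h}\le e^{-\lambda}\Nt h$. Let $\eps_1$ be the radius in Proposition~\ref{prop:loc} for $g=\mu$ and $T=1$. If $\mu+h_n$ and $\mu+\tilde h_n$ are normalized and $\Nt{h_n},\Nt{\tilde h_n}\le\eps_1$, both solutions extend from time $n$ to time $n+1$, and \eqref{eq:quad} gives
\begin{equation}\label{eq:rec}
\Nt{d_{n+1}}\le e^{-\lambda}\,\Nt{d_n}\,\exp\big(C_3(\Nt{h_n}+\Nt{\tilde h_n})\big).
\end{equation}
Choose $\eps_0$ so small that $\|h_0\|_k\le\eps_0$ implies
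\[
2\Nt{h_0}\le\eps_1,\qquad\exp\Big(\frac{2C_3\Nt{h_0}}{1-e^{-\lambda}}\Big)\le2 .
\]
Suppose that $\Nt{h_j}\le2e^{-\lambda j}\Nt{h_0}$ for all $j\le n$. Multiplying the inequalities \eqref{eq:rec} with $\tilde h=0$ gives the same bound for $j=n+1$. So the solution is global, and the bound holds for all $j$. For two solutions, \eqref{eq:rec} now gives $\Nt{d_n}\le4e^{-\lambda n}\Nt{d_0}$. Together with \eqref{eq:loc} between integer times, this proves \eqref{eq:Lip} and its special case \eqref{eq:I}.

\medskip\noindent\emph{Step 2. Sharpness.}
Suppose that \eqref{eq:I} holds near $\mu$ with some rate $\lambda'>0$. Let $h$ be bounded and compactly supported, with $\Pi h=0$. For small $\delta$ the datum $\mu+\delta h$ is normalized, and \eqref{eq:quad} gives $f_t-\mu=\delta S(t)h+O(\delta^2)$ for each fixed $t$. Hence $\|S(t)h\|_k\le Ce^{-\lambda't}\|h\|_k$. Such functions are dense in $X_k\cap\ker\Pi$: truncate to the set $\{|v|+h^\sharp(v)\le n\}$, then correct the five moments with five fixed functions in $C_c(\R^3)$. So the linearized flow decays in $X_k$ at the rate $\lambda'$, which is admissible by Theorem~\ref{theo:lin}.\qed

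\subsection{Proof of Theorem~\ref{theo:main}, part (II)}

By \textbf{(H2)}, for $t\ge1$,
\[
\|g_t-\mu\|_k^2\le\|g_t-\mu\|_0\,\|g_t-\mu\|_{2k}\le C\omega(t).
\]
We can therefore fix an explicit $T$ with $\|g_T-\mu\|_k\le\eps_0/2$. By Lemma~\ref{lem:g}, Proposition~\ref{prop:loc} applies on $[0,T]$ with $\Lambda=C_M(1+T)$. For $\eps:=\min\{\eps_\Lambda,\eps_0/(2C_\Lambda)\}$ the solution exists up to time $T$, and $\|f_T-\mu\|_k\le\eps_0$. We continue it by part \textbf{(I)}. The decay and \eqref{eq:Lip} follow from \eqref{eq:loc} on $[0,T]$ and from part \textbf{(I)} afterwards.\qed

\subsection{Proof of Theorem~\ref{theo:main}, part (III)}

Constants may now depend on $M$. The Sobolev and Cauchy--Schwarz inequalities give, uniformly in time,
\begin{equation}\label{eq:apriori}
f_t\le C\jap v^{-6},\qquad\|f_t\|_3\le C,\qquad\|\nabla_vf_t\|_{L^1}\le C .
\end{equation}
In particular $f_t$ stays normalized, and so does its spatial average $\bar f_t(v):=\int f_t\dd x$. We shall find a time at which part \textbf{(II)} applies with the profile $\bar f_t$.

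That entropy dissipation drives the solution towards free transport is the starting point of the classical compactness arguments \cite{Des}. Step~2 below is a finite-difference use of the vector field $t\nabla_x+\nabla_v$, which serves in \cite[Section~4.8]{GMM} to prove an averaging lemma.

\medskip\noindent\emph{Step 1. The collision term is square integrable in time.}
We claim that
\begin{equation}\label{eq:Q2}
\int_0^\infty\|Q(f_t,f_t)\|_{L^1}^2\dd t\le C .
\end{equation}
To avoid lower bounds, set $F=f+\delta\mu$ with $0<\delta<1/2$. Then
\[
DF=Q(F,F)-2\delta\,Q(f,\mu),\qquad|\log F|\le C|\log\delta|\jap v^2,\qquad F|\log F|\le C\jap v^{-4}.
\]
As $\|F_t\|_3\le C$, all the integrals in Boltzmann's entropy identity converge absolutely. The identity reads
\[
\int_0^T\mathcal D(F_t)\dd t=\iint F_0\log F_0-\iint F_T\log F_T+O(T\delta|\log\delta|)\le C+CT\delta|\log\delta|,
\]
where
\[
\mathcal D(F):=\frac14\int|v-v_*|\,(F'F'_*-FF_*)\log\frac{F'F'_*}{FF_*}\dd\sigma\dd v_*\dd v\dd x .
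\]
The inequality $(y-z)^2\le\frac12(y+z)(y-z)\log(y/z)$ and the Cauchy--Schwarz inequality give $\|Q(F,F)\|_{L^1}^2\le4\|F\|_1^2\,\mathcal D(F)$. Letting $\delta\to0$ and then $T\to\infty$ proves \eqref{eq:Q2}.

\medskip\noindent\emph{Step 2. The solution becomes almost homogeneous.}
Let $n\ge1$ be an integer, and divide $[0,n^4]$ into $n^3$ intervals of length $n$. One of them, say $[\tau-n,\tau]$, contributes at most $C/n^3$ to \eqref{eq:Q2}. On that interval $\int\|Q(f_t,f_t)\|_{L^1}\dd t\le C/n$, by the Cauchy--Schwarz inequality. Write $\approx$ for equality up to an error of at most $C/n$ in $L^1_{x,v}$. The equation gives
\[
f_\tau(x,v)\approx f_{\tau-n}(x-nv,v).
\]
For $y\in[0,L]^3$, a shift of the velocity by $y/n$ changes $f_\tau$ and $f_{\tau-n}$ by at most $C/n$ in $L^1$, by \eqref{eq:apriori}. Therefore
\begin{align*}
f_\tau(x,v)\approx f_\tau(x,v+y/n)&\approx f_{\tau-n}(x-y-nv,\,v+y/n)\\
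&\approx f_{\tau-n}(x-y-nv,\,v)\approx f_\tau(x-y,v).
\end{align*}
Averaging over $y$, we obtain $\|f_\tau-\bar f_\tau\|_{L^1}\le C/n$ for some $\tau\le n^4$.

\medskip\noindent\emph{Step 3. Decay of the norm.}
The function $h=f_\tau-\bar f_\tau$ is bounded by \eqref{eq:apriori}. The embedding $H^2_x\subset L^\infty_x$, followed by H\"older's inequality in $v$ and in the Fourier variable of $x$, gives
\[
\|h\|_3\le C\|\jap v^5h\|_{L^2_vH^2_x}\le C\|h\|_{L^2}^{1/6}\,\|\jap v^6h\|_{L^2_vH^4_x}^{5/6}\le C\|h\|_{L^1}^{1/12}\le Cn^{-1/12}.
\]
Since $\|\bar f_\tau\|_3\le C$, the radius $\eps$ of part \textbf{(II)}, for $k=3$ and $\init g=\bar f_\tau$, does not depend on $n$. Fix $n$ with $Cn^{-1/12}\le\eps$. Part \textbf{(II)}, including uniqueness, gives $\|f_t-\mu\|_3\le Ce^{-\lambda(t-\tau)}$ for $t\ge\tau$. With $\tau\le n^4$ and \eqref{eq:apriori}, we conclude that $\|f_t-\mu\|_3\le Ce^{-\lambda t}$ for all $t\ge0$.

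\medskip\noindent\emph{Step 4. Decay of the entropy.}
The function $f\log(f/\mu)-f+\mu$ is at most $\mu-f$ where $f\le\mu$. Where $f\ge\mu$ it equals $\int_\mu^f\log(z/\mu)\dd z$, which is at most $C\jap v^2(f-\mu)$ because $f$ is bounded. Hence
\[
\iint f_t\log\frac{f_t}\mu\dd x\dd v\le C\|f_t-\mu\|_2\le Ce^{-\lambda t}.
\]
This completes the proof of Theorem~\ref{theo:main}.\qed

\subsection{Open questions}

Two questions raised in \cite{GMM} are not addressed by this argument. One is well-posedness for $k=2$, where Povzner's constant equals $1$ and the contraction in Proposition~\ref{prop:loc} is lost. The other is whether the relative entropy of solutions with polynomial tails decays at the doubled rate $2\lambda$.

\begin{thebibliography}{99}

\bibitem{Ark} L. Arkeryd, Stability in $L^1$ for the spatially homogeneous Boltzmann equation, \emph{Arch. Rational Mech. Anal.} 103 (1988), 151--167.

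\bibitem{AEP} L. Arkeryd, R. Esposito and M. Pulvirenti, The Boltzmann equation for weakly inhomogeneous data, \emph{Comm. Math. Phys.} 111 (1987), 393--407.

\bibitem{Bob} A. V. Bobylev, Moment inequalities for the Boltzmann equation and applications to spatially homogeneous problems, \emph{J. Statist. Phys.} 88 (1997), 1183--1214.

\bibitem{Bri} M. Briant, Perturbative theory for the Boltzmann equation in bounded domains with different boundary conditions, arXiv:1507.03153.

\bibitem{BG} M. Briant and Y. Guo, Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, arXiv:1511.01305.

\bibitem{Caf} R. E. Caflisch, The fluid dynamic limit of the nonlinear Boltzmann equation, \emph{Comm. Pure Appl. Math.} 33 (1980), 651--666.

\bibitem{CIP} C. Cercignani, R. Illner and M. Pulvirenti, \emph{The Mathematical Theory of Dilute Gases}, Springer, 1994.

\bibitem{Des} L. Desvillettes, Convergence to equilibrium in large time for Boltzmann and B.G.K. equations, \emph{Arch. Rational Mech. Anal.} 110 (1990), 73--91.

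\bibitem{DV} L. Desvillettes and C. Villani, On the trend to global equilibrium for spatially inhomogeneous kinetic systems: the Boltzmann equation, \emph{Invent. Math.} 159 (2005), 245--316.

\bibitem{DLL} R. Duan, Z. Li and S. Liu, Global mild solution with polynomial tail for the Boltzmann equation in the whole space, arXiv:2212.04676.

\bibitem{Elm} T. Elmroth, Global boundedness of moments of solutions of the Boltzmann equation for forces of infinite range, \emph{Arch. Rational Mech. Anal.} 82 (1983), 1--12.

\bibitem{GMM} M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, \emph{M\'em. Soc. Math. Fr.} 153 (2017); arXiv:1006.5523.

\bibitem{Guo} Y. Guo, Decay and continuity of the Boltzmann equation in bounded domains, \emph{Arch. Ration. Mech. Anal.} 197 (2010), 713--809.

\bibitem{HJKLP} L. He, J.-C. Jiang, J.-I. Kim, D. Lee and S. Park, A kinetic concentration criterion for large-data Boltzmann dynamics, arXiv:2610.12093.

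\bibitem{Lax} P. D. Lax, Symmetrizable linear transformations, \emph{Comm. Pure Appl. Math.} 7 (1954), 633--647.

\bibitem{Lee} D. Lee, Constructive trend to equilibrium for low-regularity Boltzmann and BGK equations, arXiv:2611.23902.

\bibitem{Lu} X. Lu, Conservation of energy, entropy identity, and local stability for the spatially homogeneous Boltzmann equation, \emph{J. Statist. Phys.} 96 (1999), 765--796.

\bibitem{LM} X. Lu and C. Mouhot, On measure solutions of the Boltzmann equation, part II: rate of convergence to equilibrium, \emph{J. Differential Equations} 258 (2015); arXiv:1306.0764.

\bibitem{MW} S. Mischler and B. Wennberg, On the spatially homogeneous Boltzmann equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 16 (1999), 467--501.

\bibitem{Mou05} C. Mouhot, Quantitative lower bounds for the full Boltzmann equation, part I: periodic boundary conditions, \emph{Comm. Partial Differential Equations} 30 (2005), 881--917.

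\bibitem{Mou06} C. Mouhot, Rate of convergence to equilibrium for the spatially homogeneous Boltzmann equation with hard potentials, \emph{Comm. Math. Phys.} 261 (2006), 629--672.

\bibitem{MN} C. Mouhot and L. Neumann, Quantitative perturbative study of convergence to equilibrium for collisional kinetic models in the torus, \emph{Nonlinearity} 19 (2006), 969--998.

\bibitem{Vid} I. Vidav, Spectra of perturbed semigroups with applications to transport theory, \emph{J. Math. Anal. Appl.} 30 (1970), 264--279.

\bibitem{Wen} B. Wennberg, Entropy dissipation and moment production for the Boltzmann equation, \emph{J. Statist. Phys.} 86 (1997), 1053--1066.

\end{thebibliography}

\end{document}
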